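\documentclass[11pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{que}[theorem]{Question}

\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\NN}{\mathbb{N}}
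\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Col}{\operatorname{Coll}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\ITP}{\mathsf{ITP}}
\newcommand{\zfc}{\mathsf{ZFC}}

\begin{document}

\title[Singularizing $\kappa$ and the tree property at $\kappa^{++}$]{Singularizing $\kappa$ Can Destroy the Tree Property at $\kappa^{++}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over any ground model, Prikry forcing at $\ka$ preserves both stationary reflection at $\ka^{++}$ and the failure of approachability at $\ka^{++}$. We show that it need not preserve the tree property at $\ka^{++}$. From a supercompact cardinal $\ka$ and a weakly compact cardinal above it, we build a model in which $\ka$ is supercompact and $\ka^{++}$ has the tree property, while every outer model that makes $\ka$ a singular cardinal and preserves $\ka^+$ and $\ka^{++}$ contains a special $\ka^{++}$-Aronszajn tree. If the larger cardinal is also supercompact, then the model satisfies the super tree property at $\ka^{++}$.
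\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A recurring problem in the study of compactness principles is to determine which forcings preserve them. The problem is especially pressing near singular cardinals. The usual way to obtain a compactness principle at the double successor of a singular strong limit cardinal $\ka$ has two steps. One first forces the principle at $\ka^{++}$ while keeping $\ka$ large, and one then singularizes $\ka$ with a Prikry-type poset. It has to be shown that the second step does not undo the first.

For some principles this is automatic. Gitik and Krueger (\cite{GK}) proved that Prikry forcing always preserves the failure of the approachability property at $\ka^{++}$. Honzik and Stejskalov\'a (\cite{HS:u}) proved the same for stationary reflection and club stationary reflection at $\ka^{++}$. These theorems make no assumption about how the ground model was obtained.

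The tree property has been handled differently. Cummings and Foreman (\cite{CF}) obtained it at the double successor of a singular cardinal by following Mitchell's forcing (\cite{Mitchell}) with Prikry forcing. Their proof analyzes the quotients of the two-step iteration, and arguments of this kind recur in later work (for example, \cite{FH}, \cite{8fold}, and \cite{FHS}). There is also an indestructibility theorem (\cite{HS:ind}), which applies to the Mitchell model and to $\ka^+$-c.c.\ posets from its Cohen submodel. All of these results use the particular structure of the ground model. They leave open whether Prikry forcing at $\ka$ always preserves the tree property at $\ka^{++}$.

We show that it does not, and that changing the method of singularization does not help. Our main theorem is the following (see Section \ref{sec:prelims} for the notation).

\begin{theorem}\label{thm:main}
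Suppose that $\ka$ is supercompact and that $\lam>\ka$ is weakly compact. Then there is a generic extension $V^*$ with the following properties.
\begin{enumerate}
\item In $V^*$, $\ka$ is supercompact, $2^\ka=\ka^{++}=\lam$, and $\TP(\lam)$ holds.
\item If $W$ is any outer model of $V^*$ in which $\ka$ is a singular cardinal, and in which $(\ka^+)^{V^*}$ and $\lam$ are cardinals, then $\Box^*_{\ka^+}$ holds in $W$.
\end{enumerate}
Moreover, if $\lam$ is supercompact, then $\ITP(\lam)$ holds in $V^*$.
\end{theorem}

\begin{cor}\label{cor:Prikry}
Relative to a supercompact cardinal with a weakly compact cardinal above it, it is consistent that $\ka$ is supercompact, that $\TP(\ka^{++})$ holds, and that Prikry forcing with any normal measure on $\ka$ adds a special $\ka^{++}$-Aronszajn tree.
\end{cor}

Clause (2) places no restriction on the cofinality of $\ka$ in $W$ or on the cardinals below $\ka$. It therefore applies equally to Magidor forcing, and to any extension that turns $\ka$ into $\aleph_\omega$ and preserves the next two cardinals.

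Several earlier results show that a mild forcing can destroy a compactness principle. Rinot (\cite{Rinot}) showed that a small cofinality-preserving poset can add a special Aronszajn tree at the successor of a singular cardinal, and Hayut and Magidor (\cite{HM}) showed that collapsing $\omega_1$ can destroy the tree property at $\aleph_{\omega+1}$. Lambie-Hanson and Stejskalov\'a (\cite{LHS}) recently showed that a c.c.c.\ poset can destroy the guessing model property. The form of clause (2) is closest to a theorem that comes from work of Gitik (\cite{Gitik}) and of D\v{z}amonja and Shelah (\cite{DS}): if an inaccessible $\ka$ becomes a singular cardinal of cofinality $\omega$ in an outer model that preserves $\ka^+$, then $\Box_{\ka,\omega}$ holds there. By \cite{CF}, there is no such theorem of $\zfc$ one cardinal higher. Theorem \ref{thm:main} says that the corresponding statement for weak square can nevertheless hold over a model of the tree property.

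To prove the theorem, we add to the Mitchell model a ladder system on $\ka^{++}$ whose ladders are Boolean-valued sets. Evaluating the system at a suitable ultrafilter gives a weak square sequence. Such an ultrafilter exists as soon as a fixed unbounded family of $\ka^+$ functions in ${}^\ka\ka$ becomes bounded, and this happens when $\ka$ is singularized. We verify the tree property by threading the system and lifting an embedding, following the method of Kunen (\cite{Kunen}) and of Cummings, Foreman, and Magidor (\cite{CFM}). The main new step is a branch lemma for the threading poset, which uses the unboundedness of the family in an essential way.

The paper is organized as follows. Section \ref{sec:prelims} contains the definitions and the standard forcing facts that we use. In Section \ref{sec:algebra}, we define the Boolean algebra and show that singularizing $\ka$ produces the required ultrafilter. In Section \ref{sec:forcing}, we add the ladder system and obtain weak square in the outer models. In Section \ref{sec:model}, we prove the branch lemma and Theorem \ref{thm:main}. We also observe that $\Box^*_{\ka^+}$ cannot be replaced by $\Box_{\ka^+}$ in the theorem.

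\section{Preliminaries}\label{sec:prelims}

\subsection{Combinatorial Principles}

An \emph{outer model} of $V$ is a transitive model of $\zfc$ that contains $V$ and has the same ordinals. In particular, every generic extension is an outer model. For a set of ordinals $C$, we let $\acc(C)$ be the set of limit points of $C$ below $\sup(C)$.

Let $\lam$ be regular and uncountable. A \emph{$\lam$-tree} is a tree of height $\lam$ with levels of size less than $\lam$. The \emph{tree property} $\TP(\lam)$ asserts that every $\lam$-tree has a cofinal branch. The following strengthening is due to Wei\ss\ (\cite{Weiss}).

\begin{definition}
Let $\theta\geq\lam$. A sequence $\la d_x:x\in P_\lam(\theta)\ra$ with $d_x\subseteq x$ is a \emph{thin list} if, for club many $c\in P_\lam(\theta)$, the set $\{d_x\cap c:c\subseteq x\}$ has size less than $\lam$. The \emph{super tree property} $\ITP(\lam)$ asserts that for every $\theta\geq\lam$ and every such list, there is $B\subseteq\theta$ such that $\{x:d_x=B\cap x\}$ is stationary in $P_\lam(\theta)$.
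\end{definition}

\begin{definition}
For cardinals $1\leq\nu\leq\mu$ with $\mu$ infinite, $\Box_{\mu,\nu}$ asserts that there is a sequence $\la\cC_\be:\be<\mu^+\text{ limit}\ra$ such that
\begin{enumerate}
\item $\cC_\be$ is a nonempty set of at most $\nu$ clubs in $\be$, each of order type at most $\mu$;
\item if $C\in\cC_\be$ and $\ga\in\acc(C)$, then $C\cap\ga\in\cC_\ga$.
\end{enumerate}
We write $\Box_\mu$ for $\Box_{\mu,1}$ and $\Box^*_\mu$ (\emph{weak square}) for $\Box_{\mu,\mu}$.
\end{definition}

\begin{fact}[\cite{Jensen}]\label{fact:Jensen}
If $\Box^*_\mu$ holds, then there is a special $\mu^+$-Aronszajn tree. In particular, $\TP(\mu^+)$ fails.
\end{fact}

We obtain weak square from the following routine criterion, in which $W=V$ is allowed.

\begin{lemma}\label{lem:ladders}
Suppose that in $V$, $\ka$ is regular, $\ka^{<\ka}=\ka$, $\mu=\ka^+$, and $\lam=\mu^+$. Let $W$ be an outer model in which $\mu$ and $\lam$ are cardinals. Suppose that $W$ contains a sequence $\la L_\al:\al<\lam,\ \cf^V(\al)=\mu\ra$ such that
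\begin{enumerate}
\item $L_\al$ is a cofinal subset of $\al$ of order type at most $\mu$;
\item for each $\be<\lam$, the set $\{L_\al\cap\be:\al>\be\}$ has size at most $\mu$ in $W$.
\end{enumerate}
Then $\Box^*_\mu$ holds in $W$.
\end{lemma}

\begin{proof}
If $\cf^V(\al)=\mu$, let $C_\al$ be the closure of $L_\al$ in $\al$. For the remaining limit ordinals $\al<\lam$, choose in $V$ a club $C_\al\subseteq\al$ of order type $\cf^V(\al)\leq\ka$.

Fix $\be<\lam$ and consider $\al>\be$. In the first case, $C_\al\cap\be$ is determined by $L_\al\cap\be$. In the second, it belongs to $([\be]^{<\ka})^V$, which has size at most $(\mu^{<\ka})^V=\mu$. So there are at most $\mu$ sets of the form $C_\al\cap\be$, and the families
$\cC_\be:=\{C_\be\}\cup\{C_\al\cap\be:\be\in\acc(C_\al)\}$
witness $\Box^*_\mu$.
\end{proof}

\subsection{Closure and Approximation}

A poset is \emph{$\nu$-closed} if decreasing sequences of length less than $\nu$ have lower bounds. It is \emph{$\nu$-distributive} if any intersection of fewer than $\nu$ dense open sets is dense. We take $\Add(\ka,\rho)$ to consist of the partial functions from $\rho\times\ka$ to $\ka$ of size less than $\ka$.

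\begin{fact}[see {\cite[Section 14]{Cummings}}]\label{fact:absorb}
Suppose that $\mu$ is regular, $\lam>\mu$, and $\lam^{<\mu}=\lam$. Every separative $\mu$-closed poset of size $\lam$ that forces $|\lam|=\mu$ is forcing equivalent to $\Col(\mu,\lam)$. In particular, if $\mu=\ka^+$ and $2^\ka=\lam$, then every such poset is forcing equivalent to $\Add(\mu,1)$.
\end{fact}

An extension $V\subseteq W$ has the \emph{$\ka^+$-approximation property} if the following holds. Whenever $B\in W$ is a set of ordinals and $B\cap x\in V$ for every $x\in V$ with $|x|^V\leq\ka$, we have $B\in V$.

\begin{fact}\label{fact:approx}
Suppose that $\ka^{<\ka}=\ka$. Extensions by the following posets have the $\ka^+$-approximation property:
\begin{enumerate}
\item $\Add(\ka,1)\ast\dot\QQ$, where $\dot\QQ$ is forced to be $\ka^+$-closed (\cite{Hamkins});
\item any poset whose square is $\ka^+$-c.c., such as $\Add(\ka,\rho)$ (\cite{Unger}).
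\end{enumerate}
\end{fact}

In an extension as in (1), every set of ordinals of size $\ka$ is covered by a ground model set of size $\ka$. Applying (2) and then (1), we see that extensions by
\begin{equation}\label{eq:tail}
\Add(\ka,1)\ast\bigl(\dot\QQ\times\Add(\ka,\rho)\bigr),\qquad\text{with $\dot\QQ$ forced to be $\ka^+$-closed,}
\end{equation}
also have the $\ka^+$-approximation property.

\subsection{Mitchell Forcing}

\begin{definition}
Let $\ka$ be inaccessible and let $\lam>\ka$ be Mahlo. Conditions in $\MM(\ka,\lam)$ are pairs $(p,q)$ such that
\begin{enumerate}
\item $p\in\Add(\ka,\lam)$;
\item $q$ is a function defined on a set of at most $\ka$ inaccessibles in $(\ka,\lam)$;
\item each $q(\al)$ is an $\Add(\ka,\al)$-name for a condition in $\Add(\ka^+,1)$.
\end{enumerate}
We set $(p',q')\leq(p,q)$ if $p'\leq p$, $\operatorname{dom}(q')\supseteq\operatorname{dom}(q)$, and $p'\res\al\Vdash q'(\al)\leq q(\al)$ for all $\al\in\operatorname{dom}(q)$.
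\end{definition}

For the following facts, see \cite{Mitchell}, \cite{Abraham}, and \cite{8fold}. Item (3) is Abraham's analysis of the quotient by the first $\lam+1$ coordinates. The use of the factor $\Add(\ka^+,1)$ to absorb a closed poset appears in \cite{GLS}.

\begin{fact}\label{fact:Mitchell}
Let $\ka$ be inaccessible and let $\lam>\ka$ be Mahlo.
\begin{enumerate}
\item $\MM(\ka,\lam)$ is $\ka$-directed closed and $\lam$-c.c., and it has size $\lam$. It preserves $\ka^+$ and forces $2^\ka=2^{\ka^+}=\ka^{++}=\lam$.
\item Every $\ka$-sequence of ordinals in the extension belongs to the subextension by $\Add(\ka,\lam)$.
\item If $\lam'>\lam$ is Mahlo, then the quotient of $\MM(\ka,\lam')$ by $\MM(\ka,\lam)$ is forcing equivalent to $\Add(\ka^+,1)\ast\Add(\ka,1)\ast\dot\NN$. Here $\dot\NN$ is forced to be a projection of $\QQ\times\Add(\ka,\lam')$ for some $\ka^+$-closed poset $\QQ$.
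\end{enumerate}
\end{fact}

A function $h:\ka\to\ka$ \emph{dominates} $f:\ka\to\ka$ if $f(i)\leq h(i)$ for all sufficiently large $i<\ka$. A family in ${}^\ka\ka$ is \emph{unbounded} if no function dominates all of its members.

\begin{remark}\label{rmk:unbounded}
After forcing with $\MM(\ka,\lam)$, the first $\ka^+$ Cohen functions form an unbounded family. Indeed, by Fact \ref{fact:Mitchell}(2), any $h:\ka\to\ka$ is added by $\ka$ of the Cohen coordinates, and the function added at any other coordinate exceeds $h$ unboundedly often.
\end{remark}

\section{Singularization and Good Ultrafilters}\label{sec:algebra}

In this section we isolate the one consequence of singularizing $\ka$ that we need, and we express it in terms of a Boolean algebra.

\subsection{Dominating Functions in Outer Models}

The next lemma is a form of the theorem on pseudo-Prikry sequences due to Gitik (\cite{Gitik}) and D\v{z}amonja and Shelah (\cite{DS}); see also \cite{LH}. We include a proof of the version that we use.

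\begin{lemma}\label{lem:dominate}
Suppose that in $V$, $\ka$ is regular and uncountable, $\mu=\ka^+$, and $\la f_\xi:\xi<\mu\ra$ is a sequence in ${}^\ka\ka$. Let $W$ be an outer model in which $\ka$ is a singular cardinal and $\mu$ is a cardinal. Then some $h:\ka\to\ka$ in $W$ dominates every $f_\xi$.
\end{lemma}

\begin{proof}
In $V$, use diagonal intersections to choose clubs $\la C_\xi:\xi<\mu\ra$ in $\ka$ such that every point of $C_\xi$ is closed under $f_\xi$, and $C_\eta\setminus C_\xi$ is bounded in $\ka$ whenever $\xi<\eta$.

Work in $W$. Let $\theta=\cf(\ka)$, and let $A\subseteq\ka$ be cofinal of order type $\theta$. For $\ga\in A$, set $d_\xi(\ga):=\sup(C_\xi\cap\ga)$. The function $d_\xi$ is nondecreasing, its range is cofinal in $\ka$, and on a tail of $A$ its values lie in $C_\xi$. If $\xi<\eta$, then $d_\eta\leq d_\xi$ on a tail of $A$.

We claim that there is $\xi^*<\mu$ such that for each $\eta>\xi^*$, $d_\eta=d_{\xi^*}$ on a tail of $A$. Suppose not. Since $\mu$ is regular and $\theta^+<\ka<\mu$, there is an increasing sequence $\la\xi_\nu:\nu<\theta^+\ra$, bounded by some $\zeta<\mu$, such that for each $\nu$,
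\[
d_{\xi_{\nu+1}}(\ga)<d_{\xi_\nu}(\ga)\text{ for cofinally many }\ga\in A.
\]
The same inequality then holds cofinally often with any $\nu'>\nu$ in place of $\nu+1$.

Fix an injection $e:\zeta\to\ka$ in $V$. As $\cf(\ka)=\theta$, there is $\ga^*<\ka$ for which $I:=\{\nu<\theta^+:e(\xi_\nu)<\ga^*\}$ has size $\theta^+$. The set $X:=e^{-1}[\ga^*]$ belongs to $V$ and has size less than $\ka$ there. By the regularity of $\ka$ in $V$, there is a single $\rho<\ka$ such that $C_\eta\setminus\rho\subseteq C_\xi$ for all $\xi<\eta$ in $X$. For the same reason, there is $\rho'<\ka$ above $\min(C_\eta\setminus\rho)$ for all $\eta\in X$.

For $\ga\in A\setminus\rho'$, the sequence $\la d_{\xi_\nu}(\ga):\nu\in I\ra$ is thus nonincreasing, and so it is eventually constant. There are only $\theta$ such $\ga$. Hence there are $\nu<\nu'$ in $I$ such that $d_{\xi_\nu}$ and $d_{\xi_{\nu'}}$ agree on $A\setminus\rho'$. This contradiction proves the claim.

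The range $A^*$ of $d_{\xi^*}$ is cofinal in $\ka$, and by the claim, $A^*\setminus C_\xi$ is bounded for every $\xi<\mu$. Let $h(i):=\min(A^*\setminus(i+1))$. For each $\xi$ and all sufficiently large $i$, we have $i<h(i)\in C_\xi$, and therefore $f_\xi(i)<h(i)$.
\end{proof}

\subsection{The Boolean Algebra}

\begin{notation}\label{not:standing}
From here through Subsection \ref{ss:branch}, we assume that in $V$, $\ka$ is inaccessible, $\mu=\ka^+$, $\lam=\mu^+=2^\ka=2^\mu$, and $\la f_\xi:\xi<\mu\ra$ is an unbounded family in ${}^\ka\ka$.
\end{notation}

Let $Z:=(\{0\}\times\ka)\cup(\{1\}\times\mu)$. We introduce generators $b^z_\ga$ for $z\in Z$ and $\ga<\ka$, and we abbreviate $b^{(0,i)}_\ga$ by $a^i_\ga$ and $b^{(1,\xi)}_\ga$ by $c^\xi_\ga$. They describe a hypothetical dominating function $h$. The generator $a^i_\ga$ stands for ``$h(i)\leq\ga$'', and $c^\xi_\ga$ stands for ``$f_\xi(i)\leq h(i)$ for all $i\geq\ga$''.

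\begin{definition}\label{def:B}
$\BB$ is the Boolean algebra generated by the $b^z_\ga$, freely except for the following relations:
\begin{enumerate}
\item $b^z_\ga\leq b^z_{\ga'}$ whenever $\ga\leq\ga'$;
\item $a^i_\ga\wedge c^\xi_{\ga'}=0$ whenever $\ga'\leq i$ and $\ga<f_\xi(i)$.
\end{enumerate}
An ultrafilter $\cU$ on $\BB$, possibly in an outer model, is \emph{good} if for each $z\in Z$ there is $\ga<\ka$ with $b^z_\ga\in\cU$.
\end{definition}

Sending every generator to $0$ respects the relations, so $\BB$ is nontrivial. It has size at most $\mu$, and we take it to be an element of $H(\lam)$. We regard $\BB$ as a Boolean ring, in which addition is symmetric difference and multiplication is meet.

\begin{cor}\label{cor:good}
If $W$ is an outer model in which $\ka$ is a singular cardinal and $\mu$ is a cardinal, then $W$ contains a good ultrafilter on $\BB$.
\end{cor}

\begin{proof}
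Take $h$ from Lemma \ref{lem:dominate}, and give each generator the truth value of the statement about $h$ that it stands for. This respects the relations, so it defines a homomorphism from $\BB$ to $\{0,1\}$. The corresponding ultrafilter is good because $h$ takes values below $\ka$ and dominates each $f_\xi$.
\end{proof}

\section{Adding a Boolean-Valued Ladder System}\label{sec:forcing}

We now define the poset that adds the ladder system. The ladders will have their initial segments in a prescribed collection of Boolean-valued sets. Below a given ordinal, this collection may have size $2^\ka=\lam$, but a good ultrafilter will give its members at most $\mu$ different values.

\subsection{Boolean-Valued Sets and Fans}

A \emph{$\BB$-set} is a function $t:\lam\to\BB$ whose support $\supp(t):=\{\al:t(\al)\neq0\}$ has size at most $\ka$. We identify $t$ with its restriction to its support, so that $t\in H(\lam)$. Sums $t+t'$ and multiples $bt$, for $b\in\BB$, are defined pointwise. We write $t\res\al$ for the function that agrees with $t$ below $\al$ and is $0$ elsewhere. For an ultrafilter $\cU$ on $\BB$, the \emph{value} of $t$ is
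\[
t^{\cU}:=\{\al:t(\al)\in\cU\}.
\]
The value of a sum is the symmetric difference of the values. The value of $bt$ is $t^{\cU}$ if $b\in\cU$, and it is empty otherwise.

\begin{definition}\label{def:fan}
A \emph{fan of height $\be<\lam$} consists of a nondecreasing sequence $\la\be_\ga:\ga<\ka\ra$ with supremum $\be$, together with $\BB$-sets $\la t_\sigma:\sigma\in{}^{<\ka}2\ra$, called its \emph{nodes}, such that:
\begin{enumerate}
\item if $\sigma\in{}^\ga2$ and $\sigma\subseteq\tau$, then $t_\sigma=t_\tau\res\be_\ga$;
\item for some $z\in Z$, we have $b^z_\ga t_\sigma=b^z_\ga t_\tau$ whenever $\sigma$ and $\tau$ have the same length, this length is at least $\ga$, and $\sigma\res\ga=\tau\res\ga$.
\end{enumerate}
For $y\in{}^\ka2$, the \emph{branch} $t_y$ is the $\BB$-set $\bigcup_{\ga<\ka}t_{y\res\ga}$.
\end{definition}

If $\supp(t)\subseteq\be$, then setting $\be_\ga=\be$ and $t_\sigma=t$ throughout gives a fan of height $\be$ whose only branch is $t$. We call it the \emph{constant fan} of $t$ of height $\be$.

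Let $\cA$ be a set of fans. We let $\cA_{\leq\al}$ be the set of members of $\cA$ of height at most $\al$. We let $\spn(\cA)$ be the set of all finite sums $\sum_k b_kt_k$, where $b_k\in\BB$ and each $t_k$ either has finite support or is a branch of a member of $\cA$.

\begin{lemma}\label{lem:count}
Let $\cA$ be a set of at most $\mu$ fans, and let $\be<\lam$. If $\cU$ is a good ultrafilter in an outer model $W$, then $\{t^{\cU}\cap\be:t\in\spn(\cA)^V\}$ has size at most $|\mu|$ in $W$.
\end{lemma}

\begin{proof}
Consider one fan, with $z$ as in Definition \ref{def:fan}(2), and choose $\ga$ with $b^z_\ga\in\cU$. If $y\res\ga=y'\res\ga$, then $b^z_\ga t_y=b^z_\ga t_{y'}$, and so $t_y^{\cU}=t_{y'}^{\cU}$. Thus the branches of this fan that lie in $V$ have at most $(2^{|\ga|})^V<\ka$ values. Each set in the statement is a finite symmetric difference of finite subsets of $\be$ and traces on $\be$ of such values.
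\end{proof}

An \emph{$\cA$-ladder} on a limit ordinal $\al$ is a function $\ell:\al\to\BB$ such that $\ell(\be)=1$ for cofinally many $\be<\al$, and $\ell\res\be\in\spn(\cA)$ for all $\be<\al$.

\subsection{The Poset and Its Threading}

\begin{definition}\label{def:S}
Conditions in $\bS$ are pairs $s=(\de^s,\cA^s)$ such that
\begin{enumerate}
\item $\de^s<\lam$, and $\cA^s$ is a set of at most $\mu$ fans, each of height at most $\de^s$;
\item if $t$ is a node of a fan in $\cA^s$ of height $\be$, and $\al<\be$, then $t\res\al\in\spn(\cA^s_{\leq\al})$;
\item there is an $\cA^s$-ladder on every $\al\leq\de^s$ of cofinality $\mu$.
\end{enumerate}
We set $s'\leq s$ if $\de^{s'}\geq\de^s$ and $\cA^{s'}_{\leq\de^s}=\cA^s$. We call $\de^s$ the \emph{height} of $s$.
\end{definition}

The poset $\bS$ is a subset of $H(\lam)$, definable over $H(\lam)$ from $\BB$ and its generators. A proper extension of $s$ has greater height, and $(\de^s+1,\cA^s)$ is one such extension.

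If $\al$ is below the height of a fan, then the restriction of any branch to $\al$ is the restriction of a node to $\al$. Clause (2) therefore gives, for every $s\in\bS$ and $\al<\lam$,
\begin{equation}\label{eq:restrict}
t\in\spn(\cA^s)\ \Longrightarrow\ t\res\al\in\spn(\cA^s_{\leq\al}).
\end{equation}

\begin{lemma}\label{lem:limit}
Let $\eta<\mu$ be a limit ordinal, and let $\la s_\nu:\nu<\eta\ra$ be strictly decreasing in $\bS$. Set $\de:=\sup_\nu\de^{s_\nu}$ and $\cA:=\bigcup_\nu\cA^{s_\nu}$. Let $\cB$ be a set of at most $\mu$ fans of height $\de$ such that $t\res\al\in\spn(\cA)$ for each of their nodes $t$ and each $\al<\de$. Then $(\de,\cA\cup\cB)$ is a condition below every $s_\nu$.
\end{lemma}

\begin{proof}
Clause (2) of Definition \ref{def:S} holds for the new fans by \eqref{eq:restrict}. Since $\cf(\de)<\mu$, clause (3) requires nothing at $\de$. Finally, $(\cA\cup\cB)_{\leq\de^{s_\nu}}=\cA^{s_\nu}$ for each $\nu$.
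\end{proof}

\begin{definition}
$\DD$ is the set of pairs $(s,t)$ with $s\in\bS$, $t\in\spn(\cA^s)$, and $\supp(t)\subseteq\de^s$. We set $(s',t')\leq(s,t)$ if $s'\leq s$ and $t'\res\de^s=t$.
\end{definition}

\begin{lemma}\label{lem:closure}\hfill
\begin{enumerate}
\item $\bS$ is $\mu$-directed closed, and $\DD$ is $\mu$-closed.
\item $\bS$ is $\lam$-distributive.
\item For each $\be<\lam$, the conditions of height at least $\be$ are dense in $\bS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compatible conditions in $\bS$ are comparable, so the first half of (1) follows from Lemma \ref{lem:limit} with $\cB=\emptyset$. Given a strictly decreasing sequence $\la(s_\nu,t_\nu):\nu<\eta\ra$ in $\DD$ of limit length $\eta<\mu$, let $t:=\bigcup_\nu t_\nu$. Apply Lemma \ref{lem:limit} with the constant fan of $t$ to obtain a condition $s$. Then $(s,t)$ is a lower bound.

For (2), let $s\in\bS$, and let $\la E_\nu:\nu<\mu\ra$ be dense open sets. Build a decreasing sequence $\la(s_\nu,t_\nu):\nu<\mu\ra$ in $\DD$, starting from $(s,0)$ and using (1) at limits. At a successor step, choose $s_{\nu+1}\in E_\nu$ properly extending $s_\nu$, and obtain $t_{\nu+1}$ from $t_\nu$ by placing the value $1$ at $\de^{s_\nu}$. Let $\de:=\sup_\nu\de^{s_\nu}$ and $\cA:=\bigcup_\nu\cA^{s_\nu}$. Then $\bigcup_\nu t_\nu$ is an $\cA$-ladder on $\de$. Hence $(\de,\cA)$ is a condition, and it lies in every $E_\nu$.

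Item (3) follows by induction on $\be$, using (2) at limits.
\end{proof}

For a $V$-generic $g\subseteq\bS$, let $\cA^g:=\bigcup_{s\in g}\cA^s$. By Lemma \ref{lem:closure}(2), the assumptions of Notation \ref{not:standing} remain true in $V[g]$, and $\spn(\cA^s)$ is the same in $V$ and in $V[g]$.

\begin{definition}
In $V[g]$, $\TT$ is the set of pairs $(\be,t)$ with $\be<\lam$, $t\in\spn(\cA^g)$, and $\supp(t)\subseteq\be$. We call $\be$ the \emph{height} of $(\be,t)$. We set $(\be',t')\leq(\be,t)$ if $\be'\geq\be$ and $t'\res\be=t$.
\end{definition}

\begin{lemma}\label{lem:thread}\hfill
\begin{enumerate}
\item The map $(s,t)\mapsto(s,(\de^s,t))$ is a dense embedding of $\DD$ into $\bS\ast\dot\TT$.
\item $\TT$ adds an $\cA^g$-ladder on $\lam$.
\item $\bS\ast\dot\TT$ is forcing equivalent to $\Add(\mu,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map in (1) is an order embedding. Given $(s,\dot p)$, extend $s$ to some $s'$ that decides $\dot p$ as $(\be,t)$ and has height at least $\be$. By \eqref{eq:restrict}, $t\in\spn(\cA^{s'})$. So $(s',t)\in\DD$, and its image extends $(s,\dot p)$.

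For (2), any condition can be extended to one of arbitrarily large height, and it can then be extended by the value $1$. Thus the union of the $\BB$-sets in the generic filter is a ladder on $\lam$.

The support of this ladder is cofinal in $\lam$, and its proper initial segments have size at most $\ka$. So $\DD$ forces $\cf(\lam)\leq\mu$, and hence $|\lam|=\mu$. Also, $|\DD|=\lam$. Compatible conditions in $\DD$ are comparable, and each $(s,t)$ has extensions of height $\de^s+1$ with different values at $\de^s$. It follows that $\DD$ is separative. Now (3) follows from Fact \ref{fact:absorb}.
\end{proof}

\subsection{Weak Square in Outer Models}

\begin{prop}\label{prop:square}
Let $g\subseteq\bS$ be $V$-generic. Suppose that $W$ is an outer model of $V[g]$ in which $\ka$ is a singular cardinal and $\mu$ and $\lam$ are cardinals. Then $\Box^*_\mu$ holds in $W$.
\end{prop}

\begin{proof}
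In $V[g]$, choose an $\cA^g$-ladder $\ell_\al$ on each $\al<\lam$ of cofinality $\mu$. By Corollary \ref{cor:good}, there is a good ultrafilter $\cU\in W$. Set
\[
L_\al:=\{\be<\al:\ell_\al(\be)\in\cU\}.
\]
Then $L_\al$ is cofinal in $\al$. Its proper initial segments have size at most $\ka$, so its order type is at most $\mu$.

For $\be<\al$, we have $L_\al\cap\be=(\ell_\al\res\be)^{\cU}$, and $\ell_\al\res\be\in\spn(\cA^g_{\leq\be})$ by \eqref{eq:restrict}. The set $\cA^g_{\leq\be}$ belongs to $V$ and has size at most $\mu$. By Lemma \ref{lem:count}, there are at most $\mu$ sets of the form $L_\al\cap\be$ for each fixed $\be$. Lemma \ref{lem:ladders} now applies.
\end{proof}

\section{The Model}\label{sec:model}

It remains to show that the tree property holds after forcing with $\bS$ over the Mitchell model. Lifting an embedding will give us a branch in the further extension by $\TT$. Our first task is to show that such a branch was already present.

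\subsection{The Branch Lemma}\label{ss:branch}

We state the lemma in a form that applies to both trees and thin lists.

\begin{lemma}\label{lem:branch}
Let $g\subseteq\bS$ be $V$-generic. In $V[g]$, let $\theta$ be an ordinal, and let $\la\cL_x:x\in[\theta]^{\leq\ka}\ra$ be a sequence of sets of size at most $\mu$. Suppose that $B\subseteq\theta$ belongs to a $\TT$-generic extension of $V[g]$, and that $B\cap x\in\cL_x$ for every $x$. Then $B\in V[g]$.
\end{lemma}

\begin{proof}
Suppose not. In $V[g]$, fix a $\TT$-name $\dot B$ and a condition $p^*$ forcing that $\dot B$ is a counterexample. Two conditions in $\TT$ \emph{disagree at} $\zeta<\theta$ if one forces $\zeta\in\dot B$ and the other forces $\zeta\notin\dot B$.

For $b\in\BB$, we call $p\in\TT$ \emph{$b$-stable} if there are no extensions $(\be,t^0)$ and $(\be,t^1)$ of $p$, of the same height, that satisfy $bt^0=bt^1$ and disagree at some ordinal. Extensions of a $b$-stable condition are $b$-stable. We will find a condition that is stable for two disjoint elements of $\BB$, and then show that no such condition can exist.

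The first claim adapts Silver's splitting argument. We must arrange that the resulting tree of conditions is a fan, so that $\bS$ can supply lower bounds for its branches.

\begin{claim}\label{claim:stable}
For each $z\in Z$ and each $p\leq p^*$, there are $p'\leq p$ and $\ga<\ka$ such that $p'$ is $b^z_\ga$-stable.
\end{claim}

\begin{proof}
Suppose that $z$ and $p=(\be,t)$ form a counterexample. Choose $s_0\in g$ that forces this, together with our assumptions about $p^*$, $\dot B$, and the sets $\cL_x$. We may assume that $\de^{s_0}\geq\be$, so that $(s_0,t)\in\DD$.

Working in $V$, we construct conditions $s_\ga\in\bS$ for $\ga<\ka$, and $\BB$-sets $t_\sigma$ and ordinals $\zeta_\sigma<\theta$ for $\sigma\in{}^{<\ka}2$. We start with $t_\emptyset=t$ and write $\be_\ga:=\de^{s_\ga}$. We maintain the following:
\begin{enumerate}
\item[(a)] $\la\be_\ga:\ga<\ka\ra$ is strictly increasing and continuous;
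\item[(b)] $(s_\ga,t_\sigma)\in\DD$ for $\sigma\in{}^\ga2$, and $(s_\ga,t_\sigma)\leq(s_{\ga'},t_{\sigma\res\ga'})$ for $\ga'<\ga$;
\item[(c)] for $\sigma\in{}^\ga2$, $s_{\ga+1}$ forces that $(\be_{\ga+1},t_{\sigma^\frown0})$ and $(\be_{\ga+1},t_{\sigma^\frown1})$ disagree at $\zeta_\sigma$;
\item[(d)] the functions $b^z_\ga t_\tau$, for $\tau\in{}^{\ga+1}2$, all agree on the interval $[\be_\ga,\be_{\ga+1})$.
\end{enumerate}

At a limit $\ga<\ka$, set $t_\sigma:=\bigcup_{\ga'<\ga}t_{\sigma\res\ga'}$ for $\sigma\in{}^\ga2$. Obtain $s_\ga$ from Lemma \ref{lem:limit}, adding the constant fans of these fewer than $\ka$ many $\BB$-sets.

For the step from $\ga$ to $\ga+1$, enumerate ${}^\ga2$ without repetition as $\la\sigma_\nu:\nu<\chi\ra$, where $\chi<\ka$. We split these nodes one at a time. By recursion on $\nu\leq\chi$, we define $r_\nu\in\bS$ and $u^\nu_\tau$ for $\tau\in{}^{\ga+1}2$, starting from $r_0:=s_\ga$ and $u^0_\tau:=t_{\tau\res\ga}$. For each $\tau$, the pairs $(r_\nu,u^\nu_\tau)$ will decrease strictly in $\DD$. We also keep
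\[
u^\nu_{\sigma_\eta{}^\frown0}=u^\nu_{\sigma_\eta{}^\frown1}\quad\text{whenever }\nu\leq\eta<\chi.
\]
At a limit $\nu$, we take unions and apply Lemma \ref{lem:limit} with constant fans, as before.

Suppose that stage $\nu<\chi$ is complete, and let $u:=u^\nu_{\sigma_\nu{}^\frown0}=u^\nu_{\sigma_\nu{}^\frown1}$. The condition $r_\nu$ forces that $(\de^{r_\nu},u)$ extends $p$, and hence that it is not $b^z_\ga$-stable. Choose $r_{\nu+1}<r_\nu$ deciding two witnessing extensions $(\be',v^0)$ and $(\be',v^1)$, and an ordinal $\zeta_{\sigma_\nu}$ at which they disagree. We may assume that $\de^{r_{\nu+1}}\geq\be'$.

Put $w^k:=v^k+u$ for $k<2$. By \eqref{eq:restrict}, $w^k\in\spn(\cA^{r_{\nu+1}})$. Its support is contained in $[\de^{r_\nu},\de^{r_{\nu+1}})$, and $b^z_\ga w^0=b^z_\ga w^1$. Define
\[
u^{\nu+1}_\tau:=
\begin{cases}
u^\nu_\tau+w^1&\text{if }\tau=\sigma_\nu{}^\frown1,\\
u^\nu_\tau+w^0&\text{otherwise.}
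\end{cases}
\]
Since $\spn(\cA^{r_{\nu+1}})$ is closed under sums, each $(r_{\nu+1},u^{\nu+1}_\tau)$ belongs to $\DD$. The two successors of $\sigma_\nu$ receive $v^0$ and $v^1$, and the two successors of each later $\sigma_\eta$ still carry the same $\BB$-set.

Finally, let $s_{\ga+1}:=r_\chi$ and $t_\tau:=u^\chi_\tau$. Then (a)--(c) hold. So does (d), because the pieces added at any one stage become equal after multiplication by $b^z_\ga$. This completes the construction.

We check that we have built a fan of height $\be_\ka:=\sup_{\ga<\ka}\be_\ga$. Definition \ref{def:fan}(1) follows from (b). For (2), let $\sigma$ and $\tau$ have the same length, with $\sigma\res\ga=\tau\res\ga$. Then $t_\sigma$ and $t_\tau$ agree below $\be_\ga$. On each later interval $[\be_{\ga'},\be_{\ga'+1})$, they agree after multiplication by $b^z_{\ga'}$, by (d). Since $b^z_\ga\leq b^z_{\ga'}$ and the sequence of heights is continuous, we conclude that $b^z_\ga t_\sigma=b^z_\ga t_\tau$.

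By Lemma \ref{lem:limit}, there is a lower bound $s_\ka$ of $\la s_\ga:\ga<\ka\ra$ such that this fan belongs to $\cA^{s_\ka}$. Work in a generic extension of $V$ by $\bS$ below $s_\ka$, and let $x:=\{\zeta_\sigma:\sigma\in{}^{<\ka}2\}$. Then $|x|\leq\ka$. For each $y\in{}^\ka2$, the pair $(\be_\ka,t_y)$ is a condition in $\TT$ below $p^*$. So some extension of it forces $\dot B\cap x$ to equal a particular member $B_y$ of $\cL_x$. If $y\neq y'$ and $\sigma$ is their longest common initial segment, then $B_y$ and $B_{y'}$ differ at $\zeta_\sigma$, by (c). Thus $|\cL_x|\geq2^\ka=\lam$, contrary to what $s_0$ forces.
\end{proof}

The unbounded family enters in the next claim.

\begin{claim}\label{claim:two}
There are $p\leq p^*$ and $a,c\in\BB$ with $ac=0$ such that $p$ is both $a$-stable and $c$-stable.
\end{claim}

\begin{proof}
Consider a $V[g]$-generic filter on $\TT$ containing $p^*$. By Claim \ref{claim:stable}, for each $i<\ka$ it contains a condition that is $a^i_\ga$-stable for some $\ga$. The filter is a chain whose heights are cofinal in $\lam$. Since $\DD$ is $\mu$-closed, $\lam$ has cofinality greater than $\ka$ in the extension. So a single member of the filter extends $p^*$ and all of these conditions.

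Consequently, in $V[g]$ there are $p'\leq p^*$ and a function $e:\ka\to\ka$ such that $p'$ is $a^i_{e(i)}$-stable for every $i<\ka$. Choose $\xi<\mu$ such that $e$ does not dominate $f_\xi$. By Claim \ref{claim:stable}, some $p\leq p'$ is $c^\xi_\ga$-stable for some $\ga<\ka$. Now choose $i\geq\ga$ with $e(i)<f_\xi(i)$. Then $a:=a^i_{e(i)}$ and $c:=c^\xi_\ga$ are disjoint, by Definition \ref{def:B}(2).
\end{proof}

Fix $p$, $a$, and $c$ as in Claim \ref{claim:two}. Since $p$ forces that $\dot B\notin V[g]$, it has two extensions that disagree at some $\zeta$. We may take them to have the same height, say $(\be,t^0)$ and $(\be,t^1)$. Let
\[
t^2:=at^0+(1+a)t^1.
\]
Then $(\be,t^2)$ is a condition below $p$. Moreover, $at^2=at^0$, and $ct^2=ct^1$ because $ac=0$.

Extend $(\be,t^2)$ to a condition $(\be',t^2+w)$ that decides whether $\zeta\in\dot B$. Here $w\in\spn(\cA^g)$ has support in $[\be,\be')$. So for each $k<2$, the pair $(\be',t^k+w)$ is a condition below $(\be,t^k)$, and $(\be',t^2+w)$ must disagree at $\zeta$ with one of these two conditions. For $k=0$ this contradicts the $a$-stability of $p$, and for $k=1$ it contradicts the $c$-stability of $p$.
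\end{proof}

\subsection{Proof of the Main Theorem}

Let $\ka$ be supercompact and let $\lam>\ka$ be weakly compact. By Laver's theorem (\cite{Laver}), we may assume that the supercompactness of $\ka$ is indestructible under $\ka$-directed closed forcing. The preparation has size $\ka$, so it preserves the weak compactness or supercompactness of $\lam$. We now use $V$ for the prepared model, and we set $\mu:=\ka^+$.

Let $G$ be $V$-generic for $\MM:=\MM(\ka,\lam)$. By Fact \ref{fact:Mitchell} and Remark \ref{rmk:unbounded}, $V[G]$ satisfies the assumptions of Notation \ref{not:standing}. Define $\BB$ and $\bS$ there, let $g\subseteq\bS$ be $V[G]$-generic, and set
\[
V^*:=V[G][g].
\]
The poset $\MM\ast\dot\bS$ is $\ka$-directed closed, so $\ka$ is supercompact in $V^*$. As $\bS$ is $\lam$-distributive, $2^\ka=\ka^{++}=\lam$ in $V^*$. Clause (2) of the theorem is Proposition \ref{prop:square}. We are left with $\TP(\lam)$ and, when $\lam$ is supercompact, $\ITP(\lam)$.

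\subsubsection{Lifting the embeddings.}

We use elementary embeddings $j:M\to N$ in $V$, with critical point $\lam$ and with $N$ transitive and closed under ${<}\lam$-sequences. In the weakly compact case, $M$ is a transitive set of size $\lam$ that satisfies a sufficiently large fragment of $\zfc$, is closed under ${<}\lam$-sequences, and contains $V_\lam$ and the names under discussion. In the supercompact case, $M=V$. In both cases $V[G]$, $M[G]$, and $N[G]$ have the same $H(\lam)$, so they compute $\bS$ and $\DD$ in the same way.

Let $H\subseteq\TT$ be $V^*$-generic. By Lemma \ref{lem:thread}(3), applied in $N[G]$, the model
\[
N_1:=N[G][g][H]
\]
is a generic extension of $N[G]$ by $\Add(\mu,1)$. Apply Fact \ref{fact:Mitchell}(3) in $N$, with $\lam'=j(\lam)$. It gives a poset in $N_1$ of the form \eqref{eq:tail} that projects onto the remainder of $j(\MM)$. Let $K$ be generic for this poset over $V^*[H]$. We obtain an $N$-generic filter $G^*\subseteq j(\MM)$ with $G\subseteq G^*$ and
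\[
N_1\subseteq N[G^*]\subseteq N_1[K].
\]
Lift $j$ to $j:M[G]\to N[G^*]$. This map fixes every element of $H(\lam)^{V[G]}$, including $\BB$ and each condition in $\bS$.

We claim that $s^*:=(\lam,\cA^g)$ is a condition in $j(\bS)$. It belongs to $N[G^*]$, where $\cA^g$ has size at most $\mu$. Passing to a larger model can only enlarge the spans, so Definition \ref{def:S}(2) continues to hold. An ordinal $\al<\lam$ has cofinality $\mu$ in $N[G^*]$ exactly when it does in $V[G]$, because $j(\al)=\al$, and its ladder remains a ladder. Finally, $H$ provides a ladder on $\lam$, by Lemma \ref{lem:thread}(2). This proves the claim.

The condition $s^*$ extends every member of $j[g]=g$. Force below it over $V^*[H][K]$ to obtain $g^*\subseteq j(\bS)$, and lift $j$ to
\[
j:M[G][g]\to N[G^*][g^*].
\]

\begin{lemma}\label{lem:pullback}
Let $\theta<j(\lam)$, and let $\la\cL_x:x\in([\theta]^{\leq\ka})^{V^*}\ra\in V^*$ be a sequence of sets of size at most $\mu$ in $V^*$. If $B\subseteq\theta$ belongs to $N[G^*][g^*]$ and $B\cap x\in\cL_x$ for every $x$, then $B\in V^*$.
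\end{lemma}

\begin{proof}
The poset $j(\bS)$ is $j(\lam)$-distributive in $N[G^*]$, so $B\in N[G^*]\subseteq N_1[K]$. Since $\MM$ is $\lam$-c.c., $N[G]$ is closed under $\ka$-sequences in $V[G]$. Since $\DD$ is $\mu$-closed, it follows that $N[G]$, $N_1$, and $V^*$ have the same sets of ordinals of size at most $\ka$. If $x\subseteq\theta$ is such a set, then $B\cap x\in V^*$, and so $B\cap x\in N_1$.

The extension $N_1\subseteq N_1[K]$ has the $\ka^+$-approximation property. Therefore $B\in N_1\subseteq V^*[H]$. By Lemma \ref{lem:branch}, $B\in V^*$.
\end{proof}

\subsubsection{The tree property.}

Let $T\in V^*$ be a $\lam$-tree with underlying set $\lam$. The forcing $\MM\ast\dot\bS$ has size $\lam$, so we may choose $j:M\to N$ as in the weakly compact case with a name for $T$ in $M$. Lift $j$ as above.

The levels of $T$ have size at most $\mu$, so $T$ is the restriction of $j(T)$ to the levels below $\lam$. Let $B\subseteq\lam$ be the set of predecessors of a node on level $\lam$ of $j(T)$. It is a cofinal branch through $T$.

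In $V^*$, for each $x\in[\lam]^{\leq\ka}$, choose a level of $T$ above all the nodes in $x$. Let $\cL_x$ consist of the sets $\{v\in x:v<_Tu\}$, for $u$ on that level. Then $|\cL_x|\leq\mu$ and $B\cap x\in\cL_x$. By Lemma \ref{lem:pullback}, $B\in V^*$. Thus $\TP(\lam)$ holds in $V^*$.

\subsubsection{The super tree property.}

Suppose now that $\lam$ is supercompact, and let $d=\la d_x:x\in P_\lam(\theta)\ra$ be a thin list in $V^*$. Let $\chi:=(|\theta|^{<\lam})^V$. Choose $j:V\to N$ with critical point $\lam$ such that $j(\lam)>\chi$ and $N$ is closed under $\chi$-sequences. Lift $j$ as above, and define
\[
B:=\{\zeta<\theta:j(\zeta)\in j(d)_{j[\theta]}\}.
\]

In $V^*$, for each $x\in[\theta]^{\leq\ka}$, choose $c(x)\supseteq x$ in the club that witnesses thinness, and let $\cL_x:=\{d_y\cap x:c(x)\subseteq y\}$. Then $|\cL_x|\leq\mu$. Since $j(c(x))=j[c(x)]\subseteq j[\theta]$, we have
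\[
j(d)_{j[\theta]}\cap j(x)\in j(\cL_x)=j[\cL_x].
\]
It follows that $B\cap x\in\cL_x$. By Lemma \ref{lem:pullback}, $B\in V^*$.

Let $E:=\{y\in P_\lam(\theta):d_y=B\cap y\}$. By the definition of $B$, we have $j[\theta]\in j(E)$. Let $C\in V^*$ be a club in $P_\lam(\theta)$. Then $C\in N[G][g]$, by the closure of $N$. So in $N[G^*][g^*]$, the set $j[C]$ is a directed subset of $j(C)$ of size less than $j(\lam)$, and its union is $j[\theta]$. Hence $j[\theta]\in j(C\cap E)$, and $C\cap E\neq\emptyset$. Thus $E$ is stationary, and $\ITP(\lam)$ holds in $V^*$.

This completes the proof of Theorem \ref{thm:main}. Prikry forcing preserves all cardinals and makes $\ka$ singular, so Corollary \ref{cor:Prikry} follows by Fact \ref{fact:Jensen}.

\subsection{A Limitation}

Prikry forcing is $\ka^+$-c.c. The following standard argument therefore shows that weak square cannot be strengthened to square in Theorem \ref{thm:main}.

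\begin{prop}
Suppose that $\ka^{<\ka}=\ka$ and that some $\ka^+$-c.c.\ poset forces $\Box_{\ka^+}$. Then $\TP(\ka^{++})$ fails in the ground model.
\end{prop}

\begin{proof}
Let $\la\dot C_\al:\al<\ka^{++}\text{ limit}\ra$ name a $\Box_{\ka^+}$-sequence, and set
\[
L_\al:=\{\be<\al:{}\Vdash\be\in\acc(\dot C_\al)\}.
\]
The set $L_\al$ is closed in $\al$ and has order type at most $\ka^+$. If $\cf(\al)=\ka^+$, then it is cofinal in $\al$, by the chain condition. Also, $L_\al\cap\ga=L_\ga$ for each $\ga\in L_\al$. Hence for $\be<\al$, the set $L_\al\cap\be$ is empty or has the form $L_\ga$ or $L_\ga\cup\{\ga\}$ for some $\ga\leq\be$. Now apply Lemma \ref{lem:ladders} with $W=V$, and then Fact \ref{fact:Jensen}.
\end{proof}

We end with two questions. The first concerns the principles between square and weak square.

\begin{que}
What is the least $\nu$ such that Prikry forcing at $\ka$ can force $\Box_{\ka^+,\nu}$ over a model of $\TP(\ka^{++})$?
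\end{que}

Our proof needs an unbounded family that is small enough for Lemma \ref{lem:dominate} to apply.

\begin{que}
Can clause (2) of Theorem \ref{thm:main} hold over a model of $\TP(\ka^{++})$ in which $\ka$ is supercompact and every family of $\ka^+$ functions in ${}^\ka\ka$ is bounded?
\end{que}

\begin{thebibliography}{99}

\bibitem{Abraham}
Uri Abraham. Aronszajn trees on $\aleph_2$ and $\aleph_3$. {\it Annals of Pure and Applied Logic} {\bf 24} (1983), 213--230.

\bibitem{Cummings}
James Cummings. Iterated forcing and elementary embeddings. In M.~Foreman and A.~Kanamori, editors, {\it Handbook of Set Theory}. Springer, 2010.

\bibitem{CF}
James Cummings and Matthew Foreman. The tree property. {\it Advances in Mathematics} {\bf 133} (1998), 1--32.

\bibitem{CFM}
James Cummings, Matthew Foreman, and Menachem Magidor. Squares, scales and stationary reflection. {\it Journal of Mathematical Logic} {\bf 1} (2001), 35--98.

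\bibitem{8fold}
James Cummings, Sy-David Friedman, Menachem Magidor, Assaf Rinot, and Dima Sinapova. The eightfold way. {\it Journal of Symbolic Logic} {\bf 83} (2018), 349--371.

\bibitem{DS}
Mirna D\v{z}amonja and Saharon Shelah. On squares, outside guessing of clubs and $I_{<f}[\lambda]$. {\it Fundamenta Mathematicae} {\bf 148} (1995), 165--198.

\bibitem{FH}
Sy-David Friedman and Ajdin Halilovi\'c. The tree property at $\aleph_{\omega+2}$. {\it Journal of Symbolic Logic} {\bf 76} (2011), 477--490.

\bibitem{FHS}
Sy-David Friedman, Radek Honzik, and \v{S}\'arka Stejskalov\'a. The tree property at the double successor of a singular cardinal with a larger gap. {\it Annals of Pure and Applied Logic} {\bf 169} (2018), 548--564.

\bibitem{GLS}
Thomas Gilton, Maxwell Levine, and \v{S}\'arka Stejskalov\'a. Trees and stationary reflection at double successors of regular cardinals. {\it Journal of Symbolic Logic} {\bf 88} (2023).

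\bibitem{Gitik}
Moti Gitik. Some results on the nonstationary ideal II. {\it Israel Journal of Mathematics} {\bf 99} (1997), 175--188.

\bibitem{GK}
Moti Gitik and John Krueger. Approachability at the second successor of a singular cardinal. {\it Journal of Symbolic Logic} {\bf 74} (2009), 1211--1224.

\bibitem{Hamkins}
Joel David Hamkins. Extensions with the approximation and cover properties have no new large cardinals. {\it Fundamenta Mathematicae} {\bf 180} (2003), 257--277.

\bibitem{HM}
Yair Hayut and Menachem Magidor. Destructibility of the tree property at $\aleph_{\omega+1}$. {\it Journal of Symbolic Logic} {\bf 84} (2019), 621--631.

\bibitem{HS:ind}
Radek Honzik and \v{S}\'arka Stejskalov\'a. Indestructibility of the tree property. {\it Journal of Symbolic Logic} {\bf 85} (2020), 467--485.

\bibitem{HS:u}
Radek Honzik and \v{S}\'arka Stejskalov\'a. Small $\mathfrak{u}(\kappa)$ at singular $\kappa$ with compactness at $\kappa^{++}$. {\it Archive for Mathematical Logic} {\bf 61} (2022), 33--54.

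\bibitem{Jensen}
R.~Bj\"orn Jensen. The fine structure of the constructible hierarchy. {\it Annals of Mathematical Logic} {\bf 4} (1972), 229--308.

\bibitem{Kunen}
Kenneth Kunen. Saturated ideals. {\it Journal of Symbolic Logic} {\bf 43} (1978), 65--76.

\bibitem{LH}
Chris Lambie-Hanson. Pseudo-Prikry sequences. {\it Proceedings of the American Mathematical Society} {\bf 146} (2018), 4905--4920.

\bibitem{LHS}
Chris Lambie-Hanson and \v{S}\'arka Stejskalov\'a. Almost Kurepa Suslin trees and destructibility of the Guessing Model Property. Preprint, arXiv:2603.10539, 2026.

\bibitem{Laver}
Richard Laver. Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing. {\it Israel Journal of Mathematics} {\bf 29} (1978), 385--388.

\bibitem{Mitchell}
William J.~Mitchell. Aronszajn trees and the independence of the transfer property. {\it Annals of Mathematical Logic} {\bf 5} (1972), 21--46.

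\bibitem{Rinot}
Assaf Rinot. A cofinality-preserving small forcing may introduce a special Aronszajn tree. {\it Archive for Mathematical Logic} {\bf 48} (2009), 817--823.

\bibitem{Unger}
Spencer Unger. Fragility and indestructibility II. {\it Annals of Pure and Applied Logic} {\bf 166} (2015), 1110--1122.

\bibitem{Weiss}
Christoph Wei\ss. The combinatorial essence of supercompactness. {\it Annals of Pure and Applied Logic} {\bf 163} (2012), 1710--1717.

\end{thebibliography}

\end{document}
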